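# General form of the 't Hooft partition function of 4d gapped phases with $\mathbb Z_N$ 1-form symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which 't Hooft partition functions on $T^4$ can occur in a 4d gapped phase with $\mathbb Z_N$ 1-form symmetry, without choosing a model for the low-energy topological theory. Each one is a non-negative integer combination of those of the standard Wilson–'t Hooft vacua. 't Hooft's assumption that every flux ratio tends to 0 or 1 holds if and only if all deconfined dyonic charges are carried by equally many line operators. Conversely, every Wilson–'t Hooft class contains finite gauge theories with a single vacuum that realize any prescribed positive rational ratios of the coefficients. For prime $N$, this gives the complete list of possible flux ratios. For every $N$, it gives confining, oblique-confining and Higgs phases whose partition functions on $T^4$ are exactly equal for all twists.

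## 1 Introduction

Confinement in a 4d gauge theory can be tested without inserting any loop operator. 't Hooft proposed to put the theory on a large four-torus, fix the electric and magnetic $\mathbb Z_N$ fluxes, and ask which of them cost energy [1]. In current language, the twisted boundary conditions are a background field for the 1-form symmetry $\mathbb Z_N^{[1]}$ [2]. The partition function $\mathcal Z_{\rm tH}$ at fixed fluxes now serves as an order parameter both in formal studies [3, 4] and in lattice simulations [5].

Nguyen, Tanizaki and Ünsal [3] computed $\mathcal Z_{\rm tH}$ for the simplest gapped phases, in which $\mathbb Z_N^{[1]}$ breaks to $\mathbb Z_n^{[1]}$ and an SPT phase is stacked on top. We call these the *minimal phases*. They correspond one-to-one to the order-$N$ subgroups $H\subset\widetilde{\mathbb Z}_N\times\mathbb Z_N$ of the Wilson–'t Hooft classification. 't Hooft's model-independent argument for this classification needs an extra input:

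> **'t Hooft's assumption.** In a gapped phase, each ratio $\mathcal Z_{\rm tH}[\vec e,\vec m]/\mathcal Z_{\rm tH}[\vec 0,\vec 0]$ tends to 0 or 1 at infinite volume.

Ref. [3] asks whether this holds for general topological states, and what their 't Hooft partition functions are.

General states can have more intricate couplings to the background field [6, 7]. Hayashi and Tanizaki [8] recently pointed out a confining $\mathbb Z_N\times\mathbb Z_N$ gauge theory in which one unit of twist multiplies the torus partition function by $1/N^2$. They also noted a Higgs phase in which this factor is nonzero. Thus the assumption can fail, and the vanishing of a single twisted partition function is not a sharp test. To our knowledge, it has remained open what replaces the assumption, and whether the full set of torus amplitudes still identifies the phase.

In this paper we answer both questions. In Sec. 2 we show that every gapped phase satisfies

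$$
\mathcal Z_{\rm tH}[\vec e,\vec m]=\sum_{|H|=N}c_H\prod_{i=1}^3\mathbf 1_H(e_i,m_i),\qquad c_H\in\mathbb Z_{\ge0},
\tag{1.1}
$$

where $\mathbf 1_H$ is the indicator function of $H$. The phase also has a subgroup $L$ of deconfined charges, its Wilson–'t Hooft class. We derive a selection rule relating $L$ to the $c_H$, and an exact criterion for 't Hooft's assumption.

Our main result is the converse, proved in Sec. 3: for any $N$ and $L$, every positive rational vector $(c_H)$ is realized up to scale by a single vacuum of class $L$. For prime $N$, the two results combine into a complete classification:

$$
\begin{gathered}
(c_H)\text{ occurs, up to scale, in a gapped phase of class }L\\
\Longleftrightarrow\quad c_H>0\text{ only for }H=L,\quad\text{or}\quad c_H>0\text{ for all }H .
\end{gathered}
\tag{1.2}
$$

Here $(c_H)$ ranges over nonzero, non-negative rational vectors. The second alternative does not mention $L$. In that case the flux ratios carry no information about the class.

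Two of our ingredients have close precedents. The linear algebra behind (1.1) is an $SL(4,\mathbb Z)$ version of the principle that self-dual codes span spaces of invariants [9], which was applied to 4d theories in Ref. [10]. The existence of $L$ is known in substance from the reflection-positivity arguments of Refs. [11, 12], and Ref. [8] notes that $S^2\times S^2$ detects confinement. We include short proofs of both ingredients in the form we need.

## 2 't Hooft partition function of general gapped phases

By a *gapped phase* we mean a unitary topological field theory on smooth oriented 4-manifolds $X$ with a $\mathbb Z_N$ 2-form background $B$. Its Hilbert spaces are finite dimensional, and it has a single vacuum, $\dim\mathcal H(S^3)=1$. We use only diffeomorphism invariance, gluing and reflection positivity of its partition function $\mathcal Z[X;B]$. No spin structure is chosen, so local operators are bosonic, but emergent fermions are allowed.

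Let $\zeta=e^{2\pi i/N}$. On $T^4$, write $\vec t=(B_{14},B_{24},B_{34})$ and $\vec m=(B_{23},B_{31},B_{12})$, and define

$$
Q(B)=\tfrac12\int B\cup B=\vec m\cdot\vec t,\qquad B\cdot B'=\int B\cup B' .
$$

With $\phi_i=(e_i,m_i)\in V\equiv\widetilde{\mathbb Z}_N\times\mathbb Z_N$, the 't Hooft partition function is

$$
\mathcal Z_{\rm tH}[\phi_1,\phi_2,\phi_3]=\frac1{N^3}\sum_{\vec t}\zeta^{\vec e\cdot\vec t}\,\mathcal Z[T^4;\vec t,\vec m].
\tag{2.1}
$$

It is the dimension of a flux sector on $T^3$, and hence a non-negative integer.

We recall the minimal phases from Ref. [3]. Each order-$N$ subgroup of $V$ has the form

$$
H_{n,k}=\langle(n,0),(k,-d)\rangle,\qquad nd=N,\quad k\in\mathbb Z_n,
$$

for a unique pair $(n,k)$. There are $\sigma(N)=\sum_{n|N}n$ of them. Each equals its own orthogonal complement for the pairing $\langle\phi,\phi'\rangle=em'-me'$.

The minimal phase for $H=H_{n,k}$ is the $\mathbb Z_d$ gauge theory with $\delta a=B$ mod $d$ and action $2\pi k\int\mathfrak p_n(b)$, where $b=(B-\delta a)/d$. Here $\mathfrak p_n(b)$ is the Pontryagin square divided by $2n$ for even $n$, and $\frac{n+1}{2n}b\cup b$ for odd $n$. On $T^4$, its partition function is

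$$
\mathcal Z_H[B]=\begin{cases}d^3\,e^{2\pi ikQ(b)/n}&\text{if }B=d\,b,\\0&\text{otherwise,}\end{cases}
\tag{2.2}
$$

and the transform (2.1) of $\mathcal Z_H$ is $\prod_i\mathbf 1_H(\phi_i)$. The Higgs phase is $H_{1,0}$, and the confining phases are $H_{N,k}$.

### 2.1 Decomposition into minimal phases

The torus partition function is invariant under the mapping class group $SL(4,\mathbb Z)$. This is already enough to fix its form.

**Theorem 1.** *Every $SL(4,\mathbb Z)$-invariant function on $H^2(T^4;\mathbb Z_N)$ is a unique combination $\sum_Hc_H\mathcal Z_H$. Its coefficients are*

$$
c_H=\mathcal Z_{\rm tH}[\phi_1,\phi_2,\phi_3]\quad\text{for any }\phi_1,\phi_2,\phi_3\text{ that generate }H .
\tag{2.3}
$$

*In particular, every gapped phase obeys (1.1).*

**[Proof]** Every subgroup of $V$ is generated by two elements. A generating triple of $H$ lies in no other subgroup of order $N$. The $\mathcal Z_H$ are therefore linearly independent, and (2.3) holds on their span. They are invariant by (2.2). It remains to show that there are at most $\sigma(N)$ orbits.

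Given $B$, let $g=\gcd(N,B_{\mu\nu})$ and write $B=gB'$. By adding multiples of $N/g$, we can make the six entries of $B'$ coprime integers. The normal form of integer antisymmetric matrices then brings $B'$, by a $GL(4,\mathbb Z)$ transformation, to $B'_{12}=1$, $B'_{34}=s$, with the other independent entries zero. Reversing the fourth axis if necessary puts the transformation in $SL(4,\mathbb Z)$. Only $s$ mod $N/g$ affects $B$, so the number of orbits is at most $\sum_{g|N}N/g=\sigma(N)$. $\square$

### 2.2 Deconfined charges and the selection rule

To compare the $c_H$ with the deconfined lines, we also need spheres. Let $\Sigma,\Sigma'\in\{S^2,T^2\}$. Put flux $m$ through $\Sigma$ and flux $t$ through $\Sigma'$, with no mixed components, and define

$$
Y_{\Sigma,\Sigma'}(e,m)=\frac1N\sum_t\zeta^{et}\,\mathcal Z[\Sigma\times\Sigma';t,m].
\tag{2.4}
$$

The function $\nu\equiv Y_{S^2,T^2}$ is the 't Hooft partition function for the space $S^2\times S^1$. Thus $\nu(\phi)$ counts the states with flux $\phi$ through the sphere. By the state-operator correspondence, these are the deconfined lines of dyonic charge $\phi$.

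**Theorem 2.** *Every gapped phase has the following properties.*

*(a) There is a unique order-$N$ subgroup $L$ such that $Y_{S^2,S^2}$ is a nonzero multiple of $\mathbf 1_L$. Moreover, $\nu(\phi)>0$ if and only if $\phi\in L$.*

*(b) The set $\mathcal U=\bigcup_{c_H>0}H$ is a nonempty union of cosets of $L$.*

*(c) The following are equivalent: 't Hooft's assumption holds; $c_H=0$ for all $H\ne L$; $\nu$ is constant on $L$.*

We call $L$ the *class* of the phase. For the minimal phase (2.2), it is $H$.

**[Proof]** *Step 1: the subgroup $L$.* We first recall an argument from Ref. [11]. The number $\mathcal Z[S^4]$ is the squared norm of the state prepared by $D^4$. It cannot vanish, since otherwise $\mathcal Z[S^3\times S^1]=1$ would vanish too. Likewise, $\mathcal Z[S^2\times S^2;0]$ is the squared norm of the state prepared by $S^2\times D^2$. It cannot vanish because $S^2\times D^2$ embeds in $S^4$.

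Let $X$ be the connected sum of three copies of $S^2\times S^2$, with fluxes $(t_i,m_i)$ on the $i$-th copy. Since $\dim\mathcal H(S^3)=1$,

$$
\mathcal Z[X;\vec t,\vec m]=\mathcal Z[S^4]^{-2}\prod_{i=1}^3\mathcal Z[S^2\times S^2;t_i,m_i].
$$

The intersection form of $X$ is that of $T^4$. By Wall's theorem [13], every automorphism of this form is induced by an orientation-preserving diffeomorphism of $X$. The product above is therefore $SL(4,\mathbb Z)$ invariant, and Theorem 1 gives

$$
\prod_iY_{S^2,S^2}(\phi_i)=\sum_Ha_H\prod_i\mathbf 1_H(\phi_i),
$$

with some $a_L\neq0$. Choose $\phi_1,\phi_2$ to generate $L$. The right-hand side becomes $a_L\mathbf 1_L(\phi_3)$, so $Y_{S^2,S^2}\propto\mathbf 1_L$.

*Step 2: $Y_{\Sigma,S^2}$ and $Y_{\Sigma,T^2}$ have the same support.* Quantize on $\Sigma\times S^1$ with flux $m$ through $\Sigma$. Let $\hat U$ be the symmetry generator wrapping $\Sigma$. Then $\Pi_e=\frac1N\sum_t\zeta^{et}\hat U^t$ is an orthogonal projector. Let $|\Omega\rangle$ and $\langle\Omega'|$ be prepared by $\Sigma\times D^2$ and $\Sigma\times(T^2\setminus D^2)$. Gluing gives

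$$
Y_{\Sigma,S^2}(e,m)=\|\Pi_e\Omega\|^2,\qquad 
Y_{\Sigma,T^2}(e,m)=\langle\Omega'|\Pi_e|\Omega\rangle=\operatorname{Tr}\Pi_e .
$$

If $\Pi_e\Omega=0$, both vanish. Otherwise both are positive. Taking $\Sigma=S^2$ completes (a).

*Step 3: exchange of the two factors.* The diffeomorphism $S^2\times T^2\cong T^2\times S^2$ preserves orientation and exchanges $t$ with $m$. Hence

$$
Y_{T^2,S^2}(\phi)=\frac1N\sum_{\phi'\in L}\zeta^{\langle\phi,\phi'\rangle}\,\nu(\phi').
\tag{2.5}
$$

Because $L^\perp=L$, this function is $L$-periodic. It is positive at $\phi=0$. By Step 2, it has the same support as

$$
Y_{T^2,T^2}(\phi)=\sum_{e_1,e_2}\mathcal Z_{\rm tH}[(e_1,0),(e_2,0),\phi].
$$

By (1.1), that support is $\mathcal U$. This proves (b).

*Step 4: the criterion.* We have $\mathcal Z_{\rm tH}[0,0,0]=\sum_Hc_H>0$. By (2.3), each $c_H/\sum_{H'}c_{H'}$ is one of the flux ratios. So 't Hooft's assumption holds exactly when a single $c_H$ is nonzero. By (b), that subgroup contains $L$ and hence equals $L$.

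This condition is the same as $\mathcal U=L$. Finally, (2.5) is the Fourier transform of $\nu|_L$, so its support is $L$ exactly when $\nu$ is constant on $L$. $\square$

Suppose that $N$ is prime and $c_H>0$ for some $H\ne L$. Then $\mathcal U\supset H+L=V$. Distinct order-$N$ subgroups meet only at zero, so every coefficient is positive. This proves the implication "$\Rightarrow$" in (1.2).

### 2.3 Example: $\mathbb Z_N\times\mathbb Z_N$ gauge theory

Consider the model of Ref. [8], with action $\frac{2\pi}N\int B\cup a_1\cup a_2$, for prime $N$. Its partition function on $S^2\times S^2$ does not depend on $B$, so its class is the confining one, $L=H_{N,0}$. On the torus, summing over $a_1$ and $a_2$ gives

$$
\mathcal Z[T^4;B]=N^{6-\operatorname{rank}B}=N^2\mathcal Z_L[B]+(N^3-N)\sum_H\mathcal Z_H[B].
$$

The second equality follows from $\mathcal Z_L=1$ and $\sum_H\mathcal Z_H=N^3\delta_{B,0}+N\delta_{Q(B),0}$.

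For $N=2$, the ratios for one unit of magnetic, electric and dyonic flux are $5/11$, $3/11$ and $3/11$. Here the true class still has the largest coefficient, and one might hope to repair 't Hooft's criterion in this way. The next section shows that no repair based on torus amplitudes is possible.

## 3 Arbitrary flux ratios from a single vacuum

**Theorem 3.** *Let $N\ge2$, let $L\subset V$ have order $N$, and let $W$ be any subgroup with $L\subset W\subset V$. Prescribe a positive rational number $c_H$ for each order-$N$ subgroup $H\subset W$. Then there is a finite gauge theory, which is a gapped phase of class $L$, such that*

$$
\mathcal Z[T^4;B]=\tau\sum_{H\subset W}c_H\mathcal Z_H[B]\quad\text{for all }B,
$$

*with a constant $\tau>0$.*

The cases $W=L$ and $W=V$ give the implication "$\Leftarrow$" in (1.2).

The construction has two parts. One gauge sector is dominated by two competing families of flat connections on $T^4$, and approximately imitates a mixture of vacua. A second sector supplies adjustable rational weights, which remove the error exactly.

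### 3.1 Finite gauge theories in a given class

Take a finite group $G$ and classes $u,v\in H^2(G;\mathbb Z_N)$ and $\alpha\in H^4(G;\mathbb R/\mathbb Z)$. For connected $X$, define

$$
\mathcal Z[X;B]=\frac1{|G|}\sum_{a:\pi_1X\to G}e^{2\pi i\int_X\left(a^*\alpha+\frac1NB\cup a^*u\right)}\,\mathcal Z_L[X;B+a^*v].
\tag{3.1}
$$

We have let $G$ act on the minimal phase through $v$, stacked an invertible theory, and gauged $G$ in the manner of Dijkgraaf and Witten [14, 15]. The result is a unitary topological field theory.

On $S^3\times S^1$ all the pulled-back classes vanish, so $\mathcal Z=1$ and the vacuum is unique. On $S^2\times S^2$ we have $\mathcal Z=\mathcal Z_L/|G|$. Thus **every theory of the form (3.1) is a gapped phase of class $L$.**

On the torus, (3.1) is a sum of shift and phase operators acting on $\mathcal Z_L$. For $H=H_{n,k}$ and $w=(w',w'')\in H^2(T^4;\mathbb Z_N^2)$, set

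$$
(O_H(w)f)[B]=\zeta^{(nw'-kw'')\cdot B}\,e^{-2\pi ikQ(w'')/n}\,f[B+d\,w''].
\tag{3.2}
$$

We need three properties of these operators.

**(i) Support.** After the transform (2.1), $O_H(w)$ multiplies by a phase and shifts each $\phi_i$ by an element of $H$. This is because $(nw'-kw'',\,dw'')=w'(n,0)-w''(k,-d)$. So for $H\subset W$, it preserves the functions whose transform is supported in $W^3$.

**(ii) Average.** Let $P_H=N^{-12}\sum_wO_H(w)$. The sum over $w'$ forces $B=d\,b$. Using $Q(b+w'')=Q(b)+b\cdot w''+Q(w'')$, the sum over $w''$ then gives

$$
(P_Hf)[d\,b]=e^{2\pi ikQ(b)/n}\;n^{-6}\sum_{b'\in\mathbb Z_n^6}e^{-2\pi ikQ(b')/n}f[d\,b'].
$$

Hence $P_H$ is the orthogonal projector onto $\mathcal Z_H$. Parseval's identity for (2.1) yields

$$
P_H\mathcal Z_{H'}=\left(\frac{|H\cap H'|}{N}\right)^3\mathcal Z_H .
\tag{3.3}
$$

**(iii) Locality.** Take subgroups $H_j=H_{n_j,k_j}$, with $d_j=N/n_j$, and classes $\omega_j=(\omega_j',\omega_j'')\in H^2(G;\mathbb Z_N^2)$ for $j=1,\dots,r$. Then

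$$
\frac1{|G|}\sum_{a:\mathbb Z^4\to G}O_{H_r}(a^*\omega_r)\cdots O_{H_1}(a^*\omega_1)\,\mathcal Z_L
\tag{3.4}
$$

is the torus partition function of a theory (3.1). To see this, put $u_j=n_j\omega_j'-k_j\omega_j''$ and $v_j=d_j\omega_j''$. Composing the operators (3.2) gives (3.1) with

$$
u=\sum_ju_j,\qquad v=\sum_jv_j,\qquad 
\alpha=\frac1N\sum_{i<j}u_i\cup v_j-\sum_jk_j\,\mathfrak p_{n_j}(\omega_j'').
$$

### 3.2 Counting functions

The sum (3.4) depends on $G$ only through the number of flat connections with given values of the $a^*\omega_j$. For a finite abelian group $A$, we call $F$ a *counting function* on $H^2(T^4;A)$ if it is a positive rational multiple of

$$
w\longmapsto\#\{a:\mathbb Z^4\to G\;|\;a^*\omega=w\}
$$

for some finite group $G$ and some $\omega\in H^2(G;A)$.

Counting functions can be multiplied, with shared variables, and summed over some of their variables (Appendix A.1). The following two lemmas are proved in Appendices A.2 and A.3.

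**Lemma 4.** *For every finite abelian group $A$ and every $\epsilon>0$, the function $\delta_{w,0}+\epsilon$ is a limit of counting functions on $H^2(T^4;A)$.*

We call a class $y\in H^2(T^4;\mathbb Z_2)$ *simple* if it is a nonzero product of two degree-one classes. There are 35 simple classes, and they form one $GL(4,\mathbb Z)$ orbit.

**Lemma 5.** *For every $r\ge1$ there is $\eta_r>0$ with the following property. For all rational $\lambda_1,\dots,\lambda_r\in[0,\eta_r)$, the function*

$$
C_\lambda(y_1,\dots,y_r)=\begin{cases}1&\text{if all }y_i=0,\\ \lambda_j&\text{if }y_j\text{ is simple and }y_i=0\text{ for }i\ne j,\\0&\text{otherwise}\end{cases}
$$

*is a counting function on $H^2(T^4;\mathbb Z_2^r)$.*

### 3.3 Proof of the realization theorem

**[Proof of Theorem 3]** List the order-$N$ subgroups of $W$ as $H_1=L,H_2,\dots,H_r$. We identify combinations of the $\mathcal Z_{H_j}$ with vectors of coefficients, so that $\mathcal Z_L=\mathbf e_1$. Rescale the target vector $c$ by a rational number so that $c_L>1$.

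*Step 1: a family that is affine in $\lambda$.* Let $F_j(w,y)$ be counting functions for $A=\mathbb Z_N^2\oplus\mathbb Z_2$, to be chosen below. Define

$$
\mathcal M_j(y)=\sum_wF_j(w,y)\,O_{H_j}(w)
$$

and

$$
\mathcal Z^{(\lambda)}=\sum_{y_1,\dots,y_r}C_\lambda(y_1,\dots,y_r)\,\mathcal M_r(y_r)\cdots\mathcal M_1(y_1)\,\mathcal Z_L
=X_0+\sum_j\lambda_jX_j .
\tag{3.5}
$$

For rational $\lambda\in[0,\eta_r)^r$, the weight $\sum_yC_\lambda(y)\prod_jF_j(w_j,y_j)$ is a counting function of $(w_1,\dots,w_r)$. By (iii), $\mathcal Z^{(\lambda)}$ is then a positive rational multiple of the torus partition function of a gapped phase of class $L$.

By Theorem 1 and (i), it is a rational combination of $\mathcal Z_{H_1},\dots,\mathcal Z_{H_r}$. Varying $\lambda$ shows that $X_0,X_1,\dots,X_r$ are rational vectors as well. It remains to choose the $F_j$ so that $\mathcal Z^{(\lambda)}=c$ has a solution in the allowed range.

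*Step 2: the limiting family.* For any $\epsilon_j>0$, Lemma 4 lets us take $F_j\to\delta_{w,0}\delta_{y,0}+\epsilon_jN^{-12}$. In this limit,

$$
\mathcal M_j(y)\to\delta_{y,0}+\epsilon_jP_{H_j}.
$$

Given $x\in\mathbb R_{>0}^r$, define $\epsilon_j(x)$ by

$$
\epsilon_jP_{H_j}\Big(\mathcal Z_L+\sum_{i<j}x_i\mathcal Z_{H_i}\Big)=x_j\mathcal Z_{H_j}.
$$

By (3.3), $\epsilon_j(x)$ is positive and smooth in $x$. The vectors in (3.5) then converge to

$$
X_0^\infty=\mathbf e_1+x,\qquad 
X_j^\infty=35\,x_j\,(1+\epsilon_rP_{H_r})\cdots(1+\epsilon_{j+1}P_{H_{j+1}})\,\mathcal Z_{H_j}.
$$

The matrix $\mathbf X^\infty(x)$ with columns $X_1^\infty,\dots,X_r^\infty$ is triangular, with diagonal entries $35x_j$. It is therefore invertible.

*Step 3: solving the limiting equation.* Consider

$$
\mathbf e_1+x+\mathbf X^\infty(x)\,\lambda=c .
$$

At $\lambda=0$, it has the positive solution $x=c-\mathbf e_1$, and the Jacobian with respect to $x$ is the identity. By the implicit function theorem, it has a positive solution $x^*$ for some sufficiently small $\lambda^*\in(0,\eta_r)^r$.

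*Step 4: solving the exact equation.* Fix $\epsilon_j=\epsilon_j(x^*)$, and choose actual counting functions $F_j$ close to their limits. The matrix $\mathbf X=(X_1,\dots,X_r)$ is then invertible, and

$$
\lambda=\mathbf X^{-1}(c-X_0)
$$

is as close to $\lambda^*$ as we like. Since $\eta_r$ does not depend on the $F_j$, we can ensure that $\lambda\in(0,\eta_r)^r$. This $\lambda$ is rational, because $\mathbf X$, $X_0$ and $c$ are. Hence Lemma 5 applies, and $\mathcal Z^{(\lambda)}=c$ exactly. $\square$

### 3.4 Different phases with identical torus partition functions

The overall constant in Theorem 3 can also be matched between classes.

**Corollary 6.** *For every $N\ge2$, there are $\sigma(N)$ gapped phases, one in each Wilson–'t Hooft class, whose partition functions on $T^4$ are equal for every $B$.*

**[Proof]** Fix $f=\sum_Hc_H\mathcal Z_H$ with all $c_H$ positive and rational. Theorem 3 gives a theory $\mathcal T_L$ in each class, with torus partition function $\tau_Lf$.

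Stack $\mathcal T_L$ with one copy of each $\mathcal T_{L'}$, $L'\ne L$, and set the background to zero on these extra copies. This changes neither the class nor the uniqueness of the vacuum. The torus partition function becomes

$$
\Big(\prod_{L'}\tau_{L'}\Big)\,f[0]^{\sigma(N)-1}f[B],
$$

where the product runs over all classes. This is independent of $L$. $\square$

Theorem 3 also determines the range of the center-vortex order parameter of Ref. [8]. For one unit of twist in a single plane, (2.2) gives

$$
\frac{\mathcal Z[T^4;B]}{\mathcal Z[T^4;0]}=\frac{\sum_kc_{H_{N,k}}}{\sum_{n,k}(N/n)^3\,c_{H_{n,k}}}.
$$

Every rational value in $(0,1)$ therefore occurs in every class, including the Higgs and confining ones.

Finally, the $\mathsf S$ and $\mathsf T$ operations of Ref. [3] permute the subgroups $H$. Choosing all $c_H$ equal gives, for every $N$, a single vacuum whose torus partition function is invariant under both. By Ref. [12], a single-vacuum topological theory invariant under $\mathsf S$ exists only if $N=k^2\ell$ with $-1$ a square mod $\ell$. That obstruction cannot be detected on $T^4$.

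## 4 Summary and discussion

We have found the general form of the 't Hooft partition function of a gapped phase on $T^4$, together with a necessary and sufficient condition for 't Hooft's assumption. When the assumption holds, the torus identifies the Wilson–'t Hooft class correctly. When it fails, a single vacuum behaves on the torus like a mixture of minimal phases, and every positive rational mixture occurs in every class.

For a measurement such as that of Ref. [5], ratios equal to 0 or 1 thus determine the class without further assumptions on the topological order. Fractional ratios with all $c_H>0$ do not determine it, however precisely they are known. One must then change the topology, and Theorem 2 shows that the space $S^2\times S^1$ always suffices.

The classification of flux ratios is complete for prime $N$. For composite $N$, we have not settled the vectors $(c_H)$ whose support obeys the selection rule but is not of the form $\{H\subset W\}$. The gauge groups in Theorem 3 are very large, and we make no claim that they arise in the infrared of a given $SU(N)$ theory. It would be interesting to find small examples of Corollary 6, and to extend the classification to theories with local fermions.

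## A Counting flat connections on $T^4$

We use $H^2(T^4;A)=H^2(\mathbb Z^4;A)\cong A^6$. The cup product of degree-one classes on $T^4$ is the wedge product.

### A.1 Basic operations

Counting functions are closed under three operations.

1. **Products in independent variables.** Take the direct product of the groups.
2. **Summation over the fibers of a homomorphism $A\to A'$.** Push $\omega$ forward.
3. **Restriction to $H^2(T^4;A')$ for a subgroup $A'\subset A$.** Let $\widetilde G$ be the central extension of $G$ by $A/A'$ with class $\omega$ mod $A'$. The pullback of $\omega$ to $\widetilde G$ comes from a class in $H^2(\widetilde G;A')$. A homomorphism $a:\mathbb Z^4\to G$ lifts to $\widetilde G$ exactly when $a^*\omega\in H^2(T^4;A')$, and it then has $|A/A'|^4$ lifts.

A product with shared variables is obtained from operation 1 by restricting to a diagonal subgroup.

We also need one formula for semidirect products. Let $\xi\in\mathbb Z_\ell$ be a unit of order $M$ such that $\xi^i-1$ is a unit for $0<i<M$. Given a finite abelian group $K$ and homomorphisms $\chi_1,\dots,\chi_h:K\to\mathbb Z_M$, let $K$ act on the $j$-th factor of $\mathbb Z_\ell^h$ by $\xi^{\chi_j}$. Then $x:\mathbb Z^4\to K$ has $\ell^{4h}\mu(x)$ lifts to $\mathbb Z_\ell^h\rtimes K$, where

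$$
\mu(x)=\ell^{-3\,\#\{j\,:\,\chi_j\circ x\ne0\}}.
\tag{A.1}
$$

Indeed, suppose that the four holonomies act on one factor by $\xi_1,\dots,\xi_4$. Their lifts $(z_\alpha,\xi_\alpha)$ commute when $(\xi_\alpha-1)z_\beta=(\xi_\beta-1)z_\alpha$. There are $\ell^4$ solutions if all $\xi_\alpha=1$. Otherwise one $z_\alpha$ is free and determines the others, which gives $\ell$ solutions.

### A.2 Proof of Lemma 4

We choose the $\chi_j$ at random and use first and second moments, as in Shannon's random coding argument [16].

**[Proof]** By restriction, it is enough to treat $A=\mathbb Z_M^g$ with $M\geq2$. Put $E=H^1(T^4;\mathbb Z_M)$ and $q=|E|=M^4$. Choose a prime $\ell>q$ with $\ell\equiv1$ mod $M$, and put $\beta=\ell^{-3}$.

Take $K=\mathbb Z_M^s$, so that a flat connection is a tuple $x=(x_1,\dots,x_s)\in E^s$. Let each component of $\omega\in H^2(K;A)$ be a sum of $\lfloor s/2g\rfloor$ cup products of coordinate classes, with no coordinate used twice in $\omega$.

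For uniformly random $x$, each component of $x^*\omega$ is a sum of independent copies of $x_1\wedge x_2$. The values of this variable include zero and generate $H^2(T^4;\mathbb Z_M)$. Hence $x^*\omega$ becomes uniformly distributed as $s\to\infty$.

Now choose $\chi_1,\dots,\chi_h$ independently and uniformly. For every choice, (A.1) shows that

$$
F(w)=\sum_{x:\,x^*\omega=w}\mu(x)
$$

is a counting function. Let $D(x)\subset E$ be the subgroup generated by the $x_i$. Each $\chi_j\circ x$ is uniform on $D(x)$, so

$$
\mathbb E\,\mu(x)=f_1(|D(x)|)^h,\qquad f_1(z)=\beta+\frac{1-\beta}z .
$$

The number $f_1(q)=(\ell^3+q-1)/(q\ell^3)$ has $\ell$-adic valuation $-3$, whereas $q$ has valuation zero. So $\gamma=-\log f_1(q)/\log q$ is positive and irrational. We can therefore let $s,h\to\infty$ in such a way that

$$
q^sf_1(q)^h\to\epsilon\,|A|^6,\qquad s/h\to\gamma .
$$

We split $F$ according to $D(x)$. The term $x=0$ contributes exactly $\delta_{w,0}$.

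*Proper nonzero subgroups.* The total expected contribution of a subgroup $D$ is at most $|D|^sf_1(|D|)^h$. The function $\theta\mapsto\gamma\theta+\log f_1(e^\theta)$ is strictly convex, and vanishes at $\theta=0$ and $\theta=\log q$. It is negative in between, so these contributions tend to zero.

*The full group.* Let $F^*(w)$ be the contribution of $D(x)=E$. The fraction of tuples that generate $E$ tends to one, so equidistribution gives $\mathbb E\,F^*(w)\to\epsilon$.

To bound the variance, take two tuples $x,x'$ that each generate $E$. Let $D\subset E\times E$ be generated by the pairs $(x_i,x_i')$. If $D=E\times E$, then $\mu(x)$ and $\mu(x')$ are independent. Otherwise $q\le|D|<q^2$, and their covariance is at most

$$
\mathbb E\,\mu(x)\mu(x')=f_2(|D|)^h,\qquad 
f_2(z)=\beta^2+\frac{2\beta(1-\beta)}q+\frac{(1-\beta)^2}z .
$$

It follows that

$$
\operatorname{Var}F^*(w)\le\sum_{D:\;q\le|D|<q^2}|D|^sf_2(|D|)^h .
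$$

The function $\theta\mapsto\gamma\theta+\log f_2(e^\theta)$ is convex. It vanishes at $\theta=2\log q$, because $f_2(q^2)=f_1(q)^2$. It is negative at $\theta=\log q$, because $f_2(q)=\beta^2+(1-\beta^2)/q<f_1(q)$. Hence it is negative on $[\log q,2\log q)$, and the variance tends to zero.

Thus $F(w)\to\delta_{w,0}+\epsilon$ in probability for each of the finitely many $w$. Suitable choices of the $\chi_j$ give the required sequence. $\square$

### A.3 Proof of Lemma 5

We build rational weights from a few elementary sectors, much as edge weights are implemented by subgraphs in work on the Tutte polynomial [17].

**[Proof]** *Step 1: mutually exclusive fluxes.* Take the group $\mathbb Z_2^{2r}$ with all cup products $a_i\cup a_j$, $i<j$. Keep $y_j=a_{2j-1}\cup a_{2j}$ as variables, and restrict all the other products to zero. Call the resulting counting function $S_r(y_1,\dots,y_r)$.

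If all $y_j$ vanish, the $2r$ vectors $a_i\in\mathbb Z_2^4$ span at most a line. This gives

$$
S_r(0)=J_r\equiv1+15(4^r-1).
$$

If $y_j\ne0$, then $y_j$ is simple and there are six choices of $(a_{2j-1},a_{2j})$. Every other vector is proportional to both of these, and so vanishes. Thus $S_r=6$ when one $y_j$ is simple and the rest vanish, and $S_r=0$ in all remaining cases.

Let $\Lambda$ be the set of ratios $F(y)/F(0)$, where $F$ is a counting function for $A=\mathbb Z_2$ and $y$ is simple. We adjoin $1$ to $\Lambda$, with the convention that the corresponding factor $F$ is omitted.

Multiplying $S_r$ by $\prod_jF_j(y_j)$ realizes $C_\lambda$ for any $\lambda_j\in(6/J_r)\Lambda$. It therefore suffices to show that $\Lambda$ contains all sufficiently small non-negative rationals.

*Step 2: arithmetic operations.* The set $\Lambda$ contains $0$, from the trivial group, and is closed under products. Let $F,F'$ have ratios $\lambda,\lambda'$. Since $J_2=226$ and $35\cdot6=210$, the counting functions

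$$
\sum_{y_1+y_2=y}S_2(y_1,y_2)F(y_1)F'(y_2),\qquad 
\sum_{y_2}S_2(y,y_2)F'(y)F(y_2)
$$

show that

$$
\frac{3(\lambda+\lambda')}{113}\in\Lambda,\qquad\frac{3\lambda'}{113+105\lambda}\in\Lambda .
\tag{A.2}
$$

Next apply (A.1) with $\ell=105$, $\xi=-1$, $K=\mathbb Z_2^2$, the three nonzero characters of $K$, and $\omega=a_1\cup a_2$. The zero connection has weight 1. The 45 connections of rank one have weight $\ell^{-6}$, and those of rank two have weight $\ell^{-9}$. Hence

$$
\kappa=\frac6{\ell^9+45\ell^3}\in\Lambda .
$$

The number $R=113/(3\kappa)=113\,\ell^3(\ell^6+45)/18$ is an integer divisible by 105, since $18$ divides $\ell^6+45$. Multiplying the first expression in (A.2) by $\kappa$, we see that $\Lambda$ is closed under

$$
(\lambda,\lambda')\longmapsto\frac{\lambda+\lambda'}R .
\tag{A.3}
$$

*Step 3: finite expansions in base $R$.* Choose $j_0$ with $2^{j_0}\ge R$, and let $\eta=R^{-j_0}$. Any element of $\mathbb Z[1/R]\cap[0,\eta)$ is a finite sum $\sum_{j>j_0}z_jR^{-j}$ with digits $0\le z_j<R$. These digits satisfy

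$$
\sum_jz_j2^{-j}<R\,2^{-j_0}\le1 .
$$

By Kraft's inequality, there is a finite full binary tree with $z_j$ marked leaves at depth $j$, for every $j$. Label the marked leaves by 1 and the other leaves by 0, and apply (A.3) at each internal vertex. The value at the root is the given number. Hence $\mathbb Z[1/R]\cap[0,\eta)\subset\Lambda$.

*Step 4: arbitrary denominators.* Let $p_1,p_2$ be positive integers with $p_1/p_2<\eta/100$. Since $\mathbb Z[1/R]$ is dense, we can choose $\rho\in\mathbb Z[1/R]$ such that

$$
\lambda=\frac{p_2\rho-113}{105}\in(0,\eta).
$$

Put $\lambda'=p_1\rho/3$. Both numbers lie in $\mathbb Z[1/R]$, because $105$ divides $R$. Moreover,

$$
0<\lambda'=\frac{p_1}{p_2}\cdot\frac{113+105\lambda}3<\eta .
$$

So $\lambda,\lambda'\in\Lambda$ by Step 3, and the second expression in (A.2) equals $p_1/p_2$. The lemma follows with $\eta_r=6\eta/(100J_r)$. $\square$
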